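\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\CKhr}{CKhr}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\id}{id}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\CF}{\widehat{\mathrm{CF}}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ga}{\gamma}

\title{Heegaard Floer homology and affine link detection in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

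\begin{document}

\begin{abstract}
Suppose $L$ is a null-homologous link in $\RP^3$. We prove that $L$ is affine, meaning that it lies in a $3$--ball, if and only if its Khovanov homology with $\bZ/2$ coefficients is supported in quantum gradings of a single parity. This categorifies a criterion of Drobotukhina and extends it from alternating links to all links. As a consequence, the detection theorems for Khovanov homology in $S^3$ carry over to $\RP^3$. We also classify the links in $\RP^3$ with null-homologous components whose Khovanov homology has minimal rank. The proof bounds the twisted Heegaard Floer homology of a branched double cover by one parity summand of Khovanov homology. The second page of the relevant spectral sequence is not Khovanov homology, and we compare the two by a further filtration, following an idea of Li, Xie and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

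Khovanov homology \cite{Kh} was extended to links in $I$--bundles over surfaces by Asaeda--Przytycki--Sikora \cite{APS}. Removing a point from $\RP^3$ leaves a line bundle over $\RP^2$, so their construction gives an invariant of links in $\RP^3$ with $\bZ/2$ coefficients. An integral version was defined by Gabrov\v{s}ek \cite{Gab}; see also \cite{MW}. We denote the $\bZ/2$ version by $\Kh(L)$. It categorifies Drobotukhina's Jones polynomial for links in $\RP^3$ \cite{Dro}.

A link in $\RP^3$ is called \emph{affine} if it can be isotoped off a projective plane, or equivalently if it is contained in a $3$--ball. Recognizing affine links is one of the basic problems of projective knot theory. An affine link is null-homologous, and the powers of $q$ in its Jones polynomial all have the same parity. Drobotukhina \cite{Dro} showed that her polynomial decides whether an alternating link is affine. Further obstructions were found by Mroczkowski \cite{Mro} and studied through virtual knots by Kauffman--Mishra--Narayanan \cite{KMN}. Viro--Viro \cite{VV} characterized affine links by the existence of an element of order two in the link group. Drobotukhina's criterion suggests the following question.

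\begin{ques}\label{ques_main}
Does Khovanov homology determine whether a link in $\RP^3$ is affine?
\end{ques}

The homology class of a link is recorded by the extra grading of \cite{APS}, so the question is only about null-homologous links. The closest earlier result is due to Yang \cite{Yang}, who extended the unknot detection theorem of Kronheimer--Mrowka \cite{KM} to $\RP^3$ using instanton homology. In particular, a null-homologous link with the Khovanov homology of the unknot is affine. The main result of this paper answers Question \ref{ques_main} for all links.

\begin{thm}\label{thm_main}
Suppose $L$ is a non-empty null-homologous link in $\RP^3$. Then $L$ is affine if and only if $\Kh(L)$ is supported in quantum gradings of a single parity.
\end{thm}

By the universal coefficient theorem, the same statement holds for integral Khovanov homology. We do not address whether the polynomial alone is enough. Theorem \ref{thm_main} has the following two consequences.

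\begin{cor}\label{cor_detection}
Suppose $L_0$ is a link in a $3$--ball that is detected, among links in $S^3$, by its bigraded Khovanov homology with $\bZ/2$ coefficients. Then the image of $L_0$ in $\RP^3$ is detected by $\Kh$ among null-homologous links in $\RP^3$.
\end{cor}

This applies for example to the trefoils \cite{BS}, the Hopf links \cite{BSX} and the cinquefoils \cite{BHS}. Following Xie--Zhang \cite{XZ}, call a link in a ball a \emph{forest of unknots} if it is obtained from unknots and Hopf links by disjoint unions and connected sums.

\begin{cor}\label{cor_minimal}
Suppose $L$ is a link in $\RP^3$ with $n\ge 1$ components, each of which is null-homologous. Then $\dim \Kh(L)\ge 2^n$, with equality if and only if $L$ is an affine forest of unknots. If $L$ is not affine, then $\dim\Kh(L)\ge 2^n+4$.
\end{cor}

The proof of Theorem \ref{thm_main} uses the spectral sequence of Ozsv\'ath--Szab\'o \cite{OS:branched} for branched double covers. A null-homologous link in $\RP^3$ has two such covers. The spectral sequence for one of them was studied by Chen \cite{Chen}, whose computations show that its second page differs from Khovanov homology. A saddle in $\RP^2$ can take one circle to one circle. Such a saddle induces zero in the Khovanov complex but not on Floer homology, and these extra maps mix exactly the two summands that Theorem \ref{thm_main} needs to keep apart.

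Li--Xie--Zhang \cite{LXZ} met a problem of the same kind for links in thickened planar surfaces. They did not compute the extra maps completely. Instead, they constrained them by diffeomorphism invariance, and then removed them by passing to the associated graded complex of a second filtration, adapted from Winkeler \cite{Win}. We take this idea from their paper. Their filtration comes from the orientations of essential circles, and there are no essential circles in our setting. The filtration we use comes from the covering involution.

A second difficulty is that the theorem is about a geometric property, so there is no particular value of the rank to aim for. We deal with this by twisting the Floer homology along a lift of a projective line. The twisting removes the resolutions of one parity, and what is left is bounded by the Khovanov homology of the other parity (Proposition \ref{prop_rank}). The use of twisted coefficients and the homological action to find spheres in branched covers goes back to Hedden--Ni \cite{HN} and Lipshitz--Sarkar \cite{LS}. In our setting it takes the following form.

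\begin{thm}\label{thm_floer}
Suppose $L$ is a non-empty null-homologous link in $\RP^3$ with irreducible complement, and $Y$ is a double cover of $\RP^3$ branched along $L$. Then for every loop $\omega\subset Y$, the twisted Floer homology $\HF(Y;\omega)$ is non-zero.
\end{thm}

The paper is organized as follows. Section \ref{sec_prelim} recalls the two homology theories and derives a rank inequality from the link surgeries spectral sequence. Section \ref{sec_floer} proves Theorem \ref{thm_floer}. Section \ref{sec_crossingless} studies the Floer homology of links in $\RP^2$ and the maps induced by bands. Section \ref{sec_main} proves the main theorem and its corollaries.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and conventions}
We write $\bF=\bZ/2$, and homology theories have coefficients in $\bF$ unless stated otherwise. Fix an orientation of $\RP^3$, a standard $\RP^2\subset\RP^3$, and a point $\infty$ outside it. The projective lines through $\infty$ are called \emph{vertical}. Projection along them takes a generic link to a diagram on $\RP^2$, and we assume that the link agrees with its diagram outside small balls around the crossings.

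For $v\in\{0,1\}^k$, let $|v|$ be the sum of the entries of $v$. An \emph{edge} $v\to u$ is a pair such that $u$ is obtained from $v$ by changing one entry from $0$ to $1$.

\subsection{Khovanov homology in $\RP^3$}\label{subsec_Kh}
Suppose $D$ is a diagram with $k$ crossings of a non-empty null-homologous link $L$. For $v\in\{0,1\}^k$, let $D_v\subset \RP^2$ be the corresponding resolution, and let $c(v)$ be its number of circles. Two one-sided circles in $\RP^2$ always meet and $D_v$ is null-homologous mod $2$, so every circle of $D_v$ bounds a disk. Exactly one component of $\RP^2\backslash D_v$ is non-orientable. We call it the \emph{outer region}.

Assign a variable $x_i$ to each circle $\ga_i$ of $D_v$, and define
$$V(D_v)=\bF[x_1,\dots,x_{c(v)}]/(x_1^2,\dots,x_{c(v)}^2).$$
For an edge $v\to u$, define $d_{vu}:V(D_v)\to V(D_u)$ as follows.
\begin{enumerate}
\item If $\ga_1$ and $\ga_2$ merge, then $d_{vu}$ is the algebra map that identifies $x_1$ and $x_2$.
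\item If a circle splits into $\ga_1$ and $\ga_2$, then $d_{vu}$ replaces its variable by $x_1$ and multiplies by $x_1+x_2$.
\item If $c(u)=c(v)$, then $d_{vu}=0$.
\end{enumerate}
Let $\CKh(D)=\bigoplus_v V(D_v)$, with differential $d=\sum d_{vu}$. A monomial of degree $r$ in $V(D_v)$ has homological grading $|v|$ and quantum grading
\begin{equation}\label{eq_q}
|v|+c(v)-2r,
\end{equation}
up to the usual overall shifts determined by the signs of the crossings. The differential preserves the quantum grading, and the bigraded homology $\Kh(L)$ is an invariant of the oriented link \cite{APS,Gab,MW}. Changing the orientation only shifts the gradings.

Since $L$ is null-homologous, the regions of $D$ admit a checkerboard coloring. Fix one. Every resolution inherits a coloring, and we call $v$ \emph{black} or \emph{white} according to the color of the outer region of $D_v$.

\begin{lem}\label{lem_parity}
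The parity of $|v|+c(v)$ takes one value for all black $v$ and the opposite value for all white $v$.
\end{lem}

\begin{proof}
Let $B_v$ be the union of the closed black regions of $D_v$. Its components are planar, except that the outer region is a projective plane with holes. Hence $\chi(B_v)\equiv c(v)+1 \pmod 2$ if $v$ is black, and $\chi(B_v)\equiv c(v)\pmod 2$ if $v$ is white. Along an edge, $\chi(B_v)$ changes by $\pm1$.
\end{proof}

Thus merges and splits preserve the color, and edges of type (3) change it. The complex therefore splits as $\CKh^b(D)\oplus\CKh^w(D)$. By \eqref{eq_q}, the homologies $\Kh^b(D)$ and $\Kh^w(D)$ of the summands are the two parts of $\Kh(L)$ given by the parity of the quantum grading.

Let $R_v\subset V(D_v)$ be the subalgebra generated by the elements $x_i+x_j$. It is an exterior algebra on $c(v)-1$ generators, and the spaces $R_v$ form a subcomplex $\CKhr(D)=\CKhr^b(D)\oplus\CKhr^w(D)$. Fix a point $q\in D$ outside the crossing balls, and let $x_q$ be the variable of the circle through $q$. Then $V(D_v)=R_v\oplus x_qR_v$, and multiplication by $x_q$ commutes with $d$. This gives Shumakovitch's splitting \cite{Shu} in the form
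\begin{equation}\label{eq_reduced}
\CKh^w(D)\cong \CKhr^w(D)\oplus\CKhr^w(D),
\end{equation}
preserving the homological grading, and likewise for the black summand.

\begin{exmp}
View $\RP^2$ as a disk with antipodal boundary points identified, and let $D$ be given by the braid $\sigma_1^2$ in the disk. This is a diagram of a null-homologous knot. The resolutions $00$, $01$, $10$ have one circle each, and the resolution $11$ has two. The vertex $00$ contributes dimension $2$ in one parity, and the other three vertices contribute dimension $4$ in the other. So the last bound in Corollary \ref{cor_minimal} is attained for $n=1$.
\end{exmp}

\subsection{Heegaard Floer homology}\label{subsec_HF}
Suppose $Y$ is a closed connected oriented $3$--manifold with a base point. We use the following standard properties of $\HF(Y)$; see \cite{OS:four,OS:graded}, \cite[Theorem 3.6]{HN}, and \cite{JTZ,Zem} for naturality.
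\begin{enumerate}
\item[(H1)] A loop $\ga\subset Y$ acts on $\HF(Y)$ by a map $A_\ga$ of degree $-1$. This makes $\HF(Y)$ a module over the exterior algebra of $(H_1(Y;\bZ)/\Tors)\otimes\bF$. Based orientation-preserving diffeomorphisms act on $\HF(Y)$ compatibly with this structure and with the absolute grading.
\item[(H2)] A cobordism $W$ with a path between the base points induces a map $\Phi_W$, which is summed over all Spin$^c$ structures and is natural under diffeomorphisms. If $\ga$ and $\ga'$ are loops in the two ends that are homologous in $W$, then $\Phi_WA_\ga=A_{\ga'}\Phi_W$. A Spin$^c$ structure that is torsion on both ends contributes a map of degree $(c_1^2-2\chi(W)-3\sigma(W))/4$.
\item[(H3)] The K\"unneth formula holds for connected sums. The group $\HF(\RP^3)$ has one generator in each of its two Spin$^c$ structures, in degrees $\pm1/4$. The group $\HF(S^1\times S^2)$ has generators $\theta^\pm$ in degrees $\pm1/2$, and the circle factor takes $\theta^+$ to $\theta^-$.
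\item[(H4)] Suppose $W$ is a $2$--handle attached along a knot that meets an embedded sphere transversely once. Then $W$ is a cobordism from $Y\#(S^1\times S^2)$ to $Y$ for some $Y$, and $\Phi_W(y\otimes\theta^+)=y$. The same cobordism turned upside down is a $2$--handle attached along a $0$--framed unknot, and it induces the map $y\mapsto y\otimes\theta^-$.
\end{enumerate}

\subsection{Twisted coefficients and link surgeries}
Suppose $\omega$ is an oriented loop in $Y$. Represent it by a curve on a Heegaard surface, and weight each holomorphic disk $\phi$ by $t^{\omega\cdot\partial_\alpha\phi}$, where $\partial_\alpha\phi$ is the part of the boundary of $\phi$ on the $\alpha$--curves. This defines a complex over $\bF[t,t^{-1}]$. We denote its homology over the field $\bF(t)$ by $\HF(Y;\omega)$. The following result builds on work of Ni \cite{Ni} and Hedden--Ni \cite{HN}.

\begin{thm}[Alishahi--Lipshitz \cite{AL}]\label{thm_AL}
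If $Y$ contains no non-separating embedded sphere, then $\HF(Y;\omega)\ne0$ for every $\omega$.
\end{thm}

Now suppose $Y$ contains a framed link with $k$ components that is disjoint from $\omega$. For $v\in\{0,1\}^k$, let $Y_v$ be the result of surgery with coefficients $v$. Define
$$C=\bigoplus_v\HF(Y_v).$$
Let $\Phi:C\to C$ be the sum of the $2$--handle maps $\Phi_{vu}$ over all edges, and let $A:C\to C$ be given by $A_\omega$ on every summand. The next proposition is a version of the argument in \cite{LS}.

\begin{prop}\label{prop_surgery}
We have $(\Phi+A)^2=0$ and
$$\dim_{\bF(t)}\HF(Y;\omega)\le\dim_\bF H(C,\Phi+A).$$
\end{prop}

\begin{proof}
The proof of \cite[Theorem 4.1]{OS:branched} uses a multi-diagram with one tuple of curves $\alpha$ and tuples $\eta(v)$. It constructs a complex $X=\bigoplus_{v\in\{0,1\}^k}\CF(\alpha,\eta(v))$ that is quasi-isomorphic to $\CF(Y)$. The differential counts holomorphic polygons and has the form $\partial_0+\partial_1+\cdots$, where $\partial_j$ raises $|v|$ by $j$. Here $\partial_0$ is the Floer differential, and $\partial_1$ induces $\Phi$ on its homology.

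Homotope $\omega$ onto the Heegaard surface in the complement of the link, and weight each polygon $\psi$ that has an $\alpha$--edge by $t^{\omega\cdot\partial_\alpha\psi}$. These weights are multiplicative under juxtaposition. The model computations in \cite{OS:branched} concern polygons without an $\alpha$--edge, so they are unchanged, and small isotopies of the $\eta$--curves still induce quasi-isomorphisms. The same proof therefore shows that the weighted complex $X_t$ computes $\HF(Y;\omega)$.

Put $t=1+s$ and extend scalars to $\bF((s))$. Rescale the generators at the vertex $v$ by a power of $s$ depending on $|v|$, so that the component of the differential raising $|v|$ by $j$ is multiplied by $s^j$. Since $t^n=1+ns+O(s^2)$, the differential becomes a matrix over $\bF[[s]]$ of the form
$$\partial_0+s(\partial_1+a)+O(s^2).$$
The map $a$ counts disks $\phi$ with weight $\omega\cdot\partial_\alpha\phi$, so it is the chain map that defines $A_\omega$.

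Canceling $\partial_0$ by Gaussian elimination gives a homotopy equivalent complex $C\otimes\bF[[s]]$ with differential $s(\Phi+A)+O(s^2)$. Dividing this differential by $s$ does not change the homology over $\bF((s))$. It produces a finite free complex over $\bF[[s]]$ whose reduction modulo $s$ is $(C,\Phi+A)$. The inequality follows from the universal coefficient theorem.
\end{proof}

\section{Proof of Theorem \ref{thm_floer}}\label{sec_floer}

Let $L$ and $Y$ be as in Theorem \ref{thm_floer}, and let $\tau$ be the covering involution. We first make a non-separating sphere equivariant, by the standard cut-and-paste method (cf. \cite{GL}).

\begin{lem}\label{lem_sphere}
Suppose $Y$ contains a non-separating sphere. Then it contains a non-separating sphere $S$ of one of the following two kinds.
\begin{enumerate}
\item $S\cap\tau S=\emptyset$.
\item $S=E\cup\tau E$, where $E$ is a disk with $E\cap\tau E=\partial E$, and $\partial E$ contains only finitely many fixed points of $\tau$.
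\end{enumerate}
\end{lem}

\begin{proof}
A generic sphere $S$ is transverse to the fixed set of $\tau$ and to $\tau S$. Among non-separating spheres with these properties, choose $S$ so that $S\cap\tau S$ has the fewest circles. If there are none, then (1) holds.

Otherwise, choose an innermost disk $E\subset\tau S$, so that $E\cap S=\partial E$. The circle $\partial E$ cuts $S$ into two disks $E_1$ and $E_2$. In $H_2(Y;\bF)$ we have $[S]=[E\cup E_1]+[E\cup E_2]$, so we may assume that $E\cup E_1$ is non-separating. If $\tau E=E_1$, then (2) holds. We assume $\tau E\ne E_1$ and derive a contradiction.

Let $E'$ be a nearby parallel copy of $E$, pushed off $\tau S$ to the side on which $E_1$ leaves $\partial E$, with $\partial E'\subset E_1$. Let $S'$ be the union of $E'$ and the subdisk of $E_1$ bounded by $\partial E'$. Then $S'$ is non-separating. By construction, $E'\cap\tau S=\emptyset$ and $\tau E'\cap S=\emptyset$. We claim that $E'\cap\tau E'=\emptyset$ as well.

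If $\tau(\partial E)\ne\partial E$, then $E$ and $\tau E$ are disjoint, and the claim is clear. If $\tau(\partial E)=\partial E$, then $\tau E=E_2$, and $\tau E_1$ is the disk in $\tau S$ complementary to $E$. Near $\partial E$, the disk $E'$ lies in the quadrant between $E$ and $E_1$. Hence $\tau E'$ lies in the quadrant between $E_2$ and $\tau E_1$, which is the opposite one. Away from $\partial E$, the disks $E$ and $\tau E$ are disjoint. This proves the claim.

It follows that $S'\cap\tau S'\subset (S\cap\tau S)\backslash\partial E$, which contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_floer}]
By Theorem \ref{thm_AL}, it suffices to rule out both cases of Lemma \ref{lem_sphere}.

In case (1), $S$ projects to an embedded sphere in $\RP^3\backslash L$. This sphere bounds a ball in $\RP^3\backslash L$. The ball lifts to $Y$, so $S$ is separating.

In case (2), $\tau$ acts on the circle $\partial E$ either freely or by a reflection. If it acts freely, then $S$ projects to an embedded projective plane disjoint from $L$. The boundary of a regular neighborhood of this plane is a sphere with a twisted $I$--bundle on one side and $L$ on the other, contrary to irreducibility. If $\tau$ acts by a reflection, then $S$ is the full preimage of an embedded sphere in $\RP^3$. That sphere separates $\RP^3$, so $S$ separates $Y$.
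\end{proof}

\section{Floer homology for links in $\RP^2$}\label{sec_crossingless}

\subsection{Notation}\label{subsec_notation}
Let $D$ be a checkerboard colored diagram of $L$ as in Section \ref{subsec_Kh}. The black regions, joined by half-twisted bands at the crossings, form a surface with boundary $L$. Intersection with this surface defines a homomorphism $H_1(\RP^3\backslash L)\to\bZ/2$, and hence a branched double cover $Y$. In the same way, the black regions of $D_v$ define a double cover $Y_v$ branched along $D_v$. We write $\tau$ for all the covering involutions.

These covers agree outside the preimages of the crossing balls, which are solid tori. As in \cite[Sections 2 and 6]{OS:branched}, the manifolds $Y_v$ therefore form the cube of surgeries on a framed link in $Y$. We orient the covers so that the edges of this cube run from $0$--smoothings to $1$--smoothings. The cobordism $W_{vu}$ of an edge is the double cover of $[0,1]\times\RP^3$ branched along the saddle. It consists of a $2$--handle attached along the preimage of the core of the band.

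Choose the base point on the branch locus, outside the crossing balls. Then $\tau$ induces an involution $\tau_*$ of $\HF(Y_v)$. Since $\tau$ extends over $W_{vu}$ and fixes the path of base points, (H2) gives
\begin{equation}\label{eq_equivariance}
\tau_*\Phi_{vu}=\Phi_{vu}\tau_*.
\end{equation}

Let $\ell$ be the vertical line through the point $q\in D$. It meets $L$ and every $D_v$ only at $q$. Because $q$ is a branch point, each of the two lifts of the loop $\ell$ based at $q$ is closed. Let $\omega$ be one of them. It avoids the preimages of the crossing balls, so it is a loop in $Y$ and in every $Y_v$.

\subsection{The groups $\HF(Y_v)$}
Write $c=c(v)$ and $H_v=(H_1(Y_v;\bZ)/\Tors)\otimes\bF$.

The link $D_v$ is an unlink in a ball $B$, which we take to be a thin neighborhood of a disk in $\RP^2$ containing all the circles. The preimage of $B$ is $\#^{c-1}(S^1\times S^2)$ with two balls removed. The group $\pi_1(\RP^3\backslash B)=\bZ/2$ is generated by a vertical line through the outer region, so the cover is non-trivial over $\RP^3\backslash B$ exactly when $v$ is black. Therefore
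$$
Y_v\cong
\begin{cases}
\#^{c}(S^1\times S^2) & \text{if $v$ is black},\\
\RP^3\,\#\,\RP^3\,\#\,\big(\#^{c-1}(S^1\times S^2)\big)& \text{if $v$ is white}.
\end{cases}
$$
In the white case, $\tau$ interchanges the two copies of $\RP^3$. In both cases, the $\tau$--invariant part of $H_1(Y_v;\bQ)$ is $H_1(\RP^3;\bQ)=0$. So $\tau$ acts on $H_1(Y_v;\bZ)/\Tors$ by $-1$, and it acts trivially on $H_v$.

\begin{lem}\label{lem_black}
Suppose $v$ is black. Then $\HF(Y_v)$ is supported in degrees congruent to $c/2$ modulo $1$, the map $\tau_*$ is the identity, and $\ker A_\omega=\operatorname{im}A_\omega$.
\end{lem}

\begin{proof}
By (H3), $\HF(Y_v)$ is a free $\Lambda^*H_v$--module on one generator of degree $c/2$. This generator is the only non-zero element of its degree, so $\tau_*$ fixes it. Since $\tau$ acts trivially on $H_v$, we get $\tau_*=\id$.

Let $P\subset\RP^3\backslash B$ be a projective plane transverse to $\ell$. Its preimage in $Y_v$ is a sphere. The line $\ell$ meets $P$ an odd number of times, and each of these points lifts to exactly one point of $\omega$. Thus $\omega$ has odd intersection number with the sphere, and $[\omega]\neq0$ in $H_v$. Multiplication by a non-zero vector on $\Lambda^*H_v$ has kernel equal to its image.
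\end{proof}

\begin{lem}\label{lem_arcs}
Suppose $v$ is white. There is an isomorphism $\Lambda^*H_v\cong R_v$ with the following property. If an arc in $\RP^3$ meets $D_v$ only at its endpoints, which lie on $\ga_i$ and $\ga_j$, then its preimage corresponds to $x_i+x_j$.
\end{lem}

\begin{proof}
Push the disks that the circles $\ga_i$ bound in $\RP^2$ off to one side, inside $B$. This gives disjoint disks $\Delta_i$ with $\Delta_i\cap\RP^2=\ga_i$. Their preimages are spheres $S_i$. The manifold $Y_v$ is the branched double cover of an unlink in $S^3$, summed with two copies of $\RP^3$. Hence the $S_i$ span $H_2(Y_v;\bZ)\otimes\bF$, subject to the single relation $\sum_i[S_i]=0$. So $h\mapsto\sum_i(h\cdot S_i)x_i$ identifies $H_v$ with the span of the elements $x_i+x_j$.

For an arc in general position, each interior intersection with $\Delta_l$ lifts to two intersections with $S_l$, and each endpoint on $\ga_l$ lifts to one transverse intersection. This gives the stated property.
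\end{proof}

Suppose $v$ is white. By (H3) and Lemma \ref{lem_arcs}, $\HF(Y_v)$ is a free $R_v$--module with one generator in each of the four torsion Spin$^c$ structures. Denote the generators by $\Theta_v^+,\Theta_v^-,\Theta_v',\Theta_v''$, where
\begin{equation}\label{eq_degrees}
\deg\Theta_v^\pm=\frac{c-1}{2}\pm\frac12,\qquad \deg\Theta_v'=\deg\Theta_v''=\frac{c-1}2.
\end{equation}
The two generators $\Theta_v'$ and $\Theta_v''$ have no preferred order. They correspond to the Spin$^c$ structures whose degrees on the two copies of $\RP^3$ are $(\frac14,-\frac14)$ and $(-\frac14,\frac14)$. Since $\tau$ interchanges these copies and preserves orientation, $\tau_*$ is the $R_v$--linear map that fixes $\Theta_v^\pm$ and interchanges $\Theta_v'$ and $\Theta_v''$. Define
$$N_v=R_v\cdot(\Theta_v'+\Theta_v'')=\operatorname{im}(\id+\tau_*).$$

\subsection{Maps induced by bands}
We first treat the edges that appear in the white Khovanov complex. The argument is that of \cite[Section 6]{OS:branched}.

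\begin{lem}\label{lem_white}
Suppose $v\to u$ is an edge with $v$ and $u$ both white. After possibly interchanging the names of $\Theta_u'$ and $\Theta_u''$, we have
$$\Phi_{vu}(y\,\Theta_v^\bullet)=d_{vu}(y)\,\Theta_u^\bullet$$
for all $y\in R_v$ and for each of the four generators $\Theta_v^\bullet$.
\end{lem}

\begin{proof}
Every element $x_i+x_j\in R_v$ is represented by an arc outside the crossing ball. The preimages of such an arc in $Y_v$ and $Y_u$ are homologous in $W_{vu}$. By (H2), Lemma \ref{lem_arcs} and the definition of $d_{vu}$, it is enough to treat $y=1$.

Suppose $\ga_1$ and $\ga_2$ merge. The core of the band lies in $\RP^2$ and has one endpoint on $\ga_1$, so its preimage meets the sphere $S_1$ transversely once. By (H4), we have $Y_v=Y_u\#(S^1\times S^2)$ and $\Phi_{vu}(\Theta_u^\bullet\otimes\theta^+)=\Theta_u^\bullet$. The four elements $\Theta_u^\bullet\otimes\theta^+$ are the four generators of $\HF(Y_v)$, and comparing degrees shows that $\Theta_u^\pm\otimes\theta^+=\Theta_v^\pm$.

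Suppose instead that a circle splits into $\ga_1$ and $\ga_2$. Then $W_{vu}$ turned upside down is of the previous type. So $Y_u=Y_v\#(S^1\times S^2)$, where the circle factor is the preimage of an arc from $\ga_1$ to $\ga_2$. By (H3) and (H4),
$$\Phi_{vu}(\Theta_v^\bullet)=\Theta_v^\bullet\otimes\theta^-=(x_1+x_2)(\Theta_v^\bullet\otimes\theta^+),$$
and the elements $\Theta_v^\bullet\otimes\theta^+$ are the four generators of $\HF(Y_u)$, matched by degree as before.
\end{proof}

For the edges that change the color, we need only the following partial description. It is forced by symmetry and gradings. Maps of this type were computed in \cite{Chen}.

\begin{lem}\label{lem_mixed}
Suppose $v\to u$ is an edge.
\begin{enumerate}
\item If $v$ is white and $u$ is black, then $\Phi_{vu}(N_v)=0$.
\item If $v$ is black and $u$ is white, then $\operatorname{im}\Phi_{vu}\subset N_u$.
\end{enumerate}
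\end{lem}

\begin{proof}
For (1), Equation \eqref{eq_equivariance} and Lemma \ref{lem_black} give
$$\Phi_{vu}(\id+\tau_*)=(\id+\tau_*)\Phi_{vu}=0.$$

For (2), Lemma \ref{lem_parity} shows that $c(u)=c(v)=c$. Thus $b_1(Y_v)=c$ and $b_1(Y_u)=c-1$, so the $2$--handle is attached along a knot of infinite order in $H_1(Y_v;\bZ)$. It follows that $H_2(W_{vu};\bQ)$ comes from $Y_v$, and the intersection form of $W_{vu}$ vanishes. The Floer homology of both ends is supported in torsion Spin$^c$ structures, so (H2) shows that $\Phi_{vu}$ has degree $-1/2$.

By Lemma \ref{lem_black}, the image of $\Phi_{vu}$ lies in degrees congruent to $(c-1)/2$ modulo $1$. By \eqref{eq_degrees}, it is therefore contained in $R_u\Theta_u'\oplus R_u\Theta_u''$. It is also fixed by $\tau_*$, by \eqref{eq_equivariance} and Lemma \ref{lem_black}. The fixed subspace of $\tau_*$ in $R_u\Theta_u'\oplus R_u\Theta_u''$ is $N_u$.
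\end{proof}

\section{Proof of the main theorem}\label{sec_main}

We now prove the rank estimate on which the main theorem rests.

\begin{prop}\label{prop_rank}
Suppose $D$ is a checkerboard colored diagram of a non-empty null-homologous link in $\RP^3$, and let $Y$ and $\omega$ be as in Section \ref{subsec_notation}. Then
$$\dim_{\bF(t)}\HF(Y;\omega)\le 2\dim_\bF\Kh^w(D).$$
\end{prop}

\begin{proof}
Let $(C,\Phi+A)$ be the complex of Proposition \ref{prop_surgery} for the cube $\{Y_v\}$. Define subspaces $0=C_0\subset C_1\subset\dots\subset C_5=C$ by
\begin{align*}
C_1&=\bigoplus_{v\text{ white}}N_v, &
C_2&=C_1\oplus\bigoplus_{v\text{ black}}\HF(Y_v),\\
C_3&=C_2\oplus\bigoplus_{v\text{ white}}R_v\Theta_v', &
C_4&=C_3\oplus\bigoplus_{v\text{ white}}R_v\Theta_v^+.
\end{align*}
The space $C_3$ does not depend on the order of $\Theta_v'$ and $\Theta_v''$, because their sum lies in $C_1$.

At each vertex, $C_i$ is a $\Lambda^*H_v$--submodule, so it is preserved by $A$. We check that it is preserved by $\Phi$. Edges between white vertices preserve every $C_i$ by Lemma \ref{lem_white}. Edges from white to black vanish on $C_1$ by Lemma \ref{lem_mixed}(1), and their image lies in $C_2$. Edges starting at a black vertex have image in $C_2$ if they end at a black vertex, and in $C_1$ otherwise, by Lemma \ref{lem_mixed}(2). Hence the $C_i$ are subcomplexes, the edges that change color induce zero on every quotient $C_i/C_{i-1}$, and
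\begin{equation}\label{eq_filtration}
\dim H(C,\Phi+A)\le\sum_{i=1}^5\dim H(C_i/C_{i-1}).
\end{equation}

The quotient $C_2/C_1$ is the sum of the groups $\HF(Y_v)$ over the black vertices. Filter it by $|v|$. The associated graded differential is $A$, which has zero homology by Lemma \ref{lem_black}. So $H(C_2/C_1)=0$.

By Lemma \ref{lem_white}, each of the other four quotients is isomorphic to $\CKhr^w(D)$ with differential $d+A$, where $A$ acts on $R_v$ as multiplication by the linear form $[\omega]\in H_v$. The map $d$ preserves the quantum grading \eqref{eq_q}, and $A$ lowers it by $2$. Filtering by the quantum grading and using \eqref{eq_reduced}, we get
$$\dim H(\CKhr^w(D),d+A)\le\dim H(\CKhr^w(D),d)=\tfrac12\dim\Kh^w(D).$$
The result follows from \eqref{eq_filtration} and Proposition \ref{prop_surgery}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $L$ is affine, it has a diagram contained in a disk. All resolutions of this diagram have the same color, so $\Kh(L)$ is supported in one parity by Lemma \ref{lem_parity}.

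Now suppose $L$ is not affine. We show by induction on the number of components that both parities occur in $\Kh(L)$.

If $\RP^3\backslash L$ is irreducible, choose any colored diagram $D$ of $L$. Theorem \ref{thm_floer} and Proposition \ref{prop_rank} give $\Kh^w(D)\ne0$. Applying the same argument to the opposite coloring gives $\Kh^b(D)\ne0$.

Otherwise, let $S$ be a reducing sphere in $\RP^3\backslash L$. Since $\RP^3$ is irreducible, $S$ bounds a ball in $\RP^3$, and this ball contains a non-empty sublink $L_1$. The sublink $L_0=L\backslash L_1$ is null-homologous. It is non-empty and not affine, because otherwise $L$ would be affine. By induction, both parities occur in $\Kh(L_0)$. Drawing $L_1$ in a small disk disjoint from a diagram of $L_0$ gives
$$\Kh(L)\cong\Kh(L_0)\otimes\Kh(L_1).$$
Since $\Kh(L_1)\ne0$, both parities occur in $\Kh(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_detection}]
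Suppose $L$ is null-homologous and $\Kh(L)\cong\Kh(L_0)$ as bigraded groups. By Theorem \ref{thm_main}, $L$ lies in a ball. For a diagram in a disk, the complex of Section \ref{subsec_Kh} is the usual Khovanov complex. Hence $L$ and $L_0$ are isotopic as links in $S^3$. Any two orientation-preserving embeddings of a ball in $\RP^3$ are isotopic, so $L$ and $L_0$ are isotopic in $\RP^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_minimal}]
For a colored diagram $D$ of $L$, define
$$\chi^b(D)=\sum_{v\text{ black}}(-1)^{|v|}2^{c(v)},\qquad \chi^w(D)=\sum_{v\text{ white}}(-1)^{|v|}2^{c(v)}.$$
Up to sign, these are the Euler characteristics of the two parity summands of $\Kh(L)$, so the unordered pair $\{|\chi^b|,|\chi^w|\}$ is a link invariant. Changing a crossing leaves the set of resolutions the same and changes the parity of every $|v|$, so the pair is also invariant under crossing changes. Every component of $L$ is null-homotopic, so crossing changes turn $L$ into an affine unlink. After possibly exchanging the colors, we therefore have $|\chi^b|=2^n$ and $\chi^w=0$. In particular, $\dim\Kh^b(D)\ge2^n$.

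If $L$ is not affine, then $\Kh^w(D)\ne0$ by Theorem \ref{thm_main}. By \eqref{eq_reduced}, the homology of $\CKhr^w(D)$ is non-zero and has Euler characteristic zero, so its dimension is at least $2$. Thus $\dim\Kh^w(D)\ge4$ and $\dim\Kh(L)\ge2^n+4$.

If $L$ is affine, the statement is the theorem of Xie--Zhang \cite{XZ} that an $n$--component link in $S^3$ has Khovanov homology of dimension $2^n$ over $\bF$ if and only if it is a forest of unknots.
\end{proof}

\end{document}
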